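\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lem}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{exam}[proposition]{Example}
\newtheorem{rem}[proposition]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{A short proof of generic point equivalence for Pisot slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta$ be a Pisot number and $S$ a piecewise linear map of $[0,1]$ with slopes $\pm\beta^m$, $m\ge1$, and intercepts in $\Q(\beta)$. Akiyama, Kaneko and Kim proved that $S$ has the same generic points as $x\mapsto\{\beta x\}$ if it has an ergodic invariant measure whose density lies between two positive constants. We derive both implications from one counting inequality. The proof needs only that $S$ have a unique absolutely continuous invariant probability measure, and this condition is also necessary.
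\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $b\ge2$. A number $x\in[0,1]$ is normal in base $b$ when each block of $L$ digits has limiting frequency $b^{-L}$ in its expansion. By a theorem of Wall~\cite{Wal}, this amounts to the uniform distribution of the orbit of $x$ under $x\mapsto\{bx\}$, where the braces denote the fractional part. Different maps may single out the same numbers. Maxfield~\cite{Max} established this for two bases with a common power, and Schweiger~\cite{Sch} and Vandehey~\cite{Van} for number theoretic transformations with a common iterate. Examples of Kraaikamp and Nakada~\cite{KN} show that a common iterate is not necessary.

Akiyama, Kaneko and Kim~\cite{AKK} extended the question to maps with different invariant measures. Given a map $S$ of $[0,1]$ with an invariant probability measure $\nu$, a point $x$ is {\bf $S$-generic} if $\frac1N\sum_{n<N}f(S^nx)\to\int f\,d\nu$ for every continuous $f$. Two maps with the same generic points are {\bf generic point equivalent}. Let $\beta$ be a {\bf Pisot number}, that is, a real algebraic integer $\beta>1$ whose other conjugates lie in the open unit disc. Put $T(x)=\{\beta x\}$, and let $S$ be piecewise linear with slopes $\pm\beta^m$, $m\ge1$, and intercepts in $\Q(\beta)$. Their main result \cite[Theorem 3.3]{AKK} is that $T$ and $S$ are generic point equivalent provided that $\nu$ is ergodic and
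\begin{equation}\label{bounds}
c^{-1}\lambda\le\nu\le c\lambda
\end{equation}
for some $c>0$, where $\lambda$ is Lebesgue measure.

To our knowledge, theirs is the only earlier proof. It quotes the Pyatetskii-Shapiro criterion, deduces a version for orbits related by a change of time, and proves a separation lemma of Garsia's type~\cite{Gar}. It then treats the two implications separately, each time constructing a cover of a test interval and estimating its measure with the density bounds for both maps.

In this article we replace these steps by a single observation (Lemma~\ref{count}): for any two maps of this kind, the orbit of $x$ under one is contained, with multiplicity, in finitely many affine copies of its orbit under the other. Absolute continuity therefore passes from one orbit to the other, and absolute continuity alone identifies the limit (Proposition~\ref{crit}). No normality criterion is quoted, no covers or density estimates occur, and only one implication has to be proved. As a by-product, \eqref{bounds} is replaced by a necessary and sufficient condition: $S$ has exactly one absolutely continuous invariant probability measure, or {\bf acip} for short. Section 2 recalls two standard facts with their proofs, Section 3 proves the theorem, and Section 4 applies it to maps violating \eqref{bounds}.

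The idea of comparing two orbits at times of matching slope, where the Pisot property leaves finitely many possible translations, is taken from \cite{AKK}. Obtaining finiteness from bounds on conjugates is classical; see Schmidt~\cite{KSch} and \cite[Theorem 3.2]{AKK}. Proposition~\ref{crit} is the Krylov--Bogolyubov argument, and limit measures were used to detect normality by Bailey and Misiurewicz~\cite{BM}. Our contribution is the symmetric inequality \eqref{key} and the reduction of the theorem to it.

\section{A criterion for generic points}

Let $S:[0,1]\to[0,1]$ have finitely many discontinuities. The {\it limit measures} of $x$ under $S$ are the weak limit points of $\frac1N\sum_{n<N}\delta_{S^nx}$. By weak compactness, $x$ is generic with respect to $\nu$ exactly when $\nu$ is its only limit measure. When $S$ has a unique acip, genericity will refer to that measure.

\begin{proposition}\label{crit}
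An absolutely continuous limit measure is $S$-invariant. Hence, if $S$ has a unique acip and all limit measures of $x$ are absolutely continuous, then $x$ is $S$-generic.
\end{proposition}

\begin{proof}
Let $\eta$ be an absolutely continuous limit along $(N_i)$, and let $f$ be continuous. The bounded function $f\circ S-f$ is continuous off a finite set, hence $\eta$-almost everywhere. Weak convergence applies to such functions \cite[\S2]{Bil}, so
\[
\int(f\circ S-f)\,d\eta=\lim_{i\to\infty}\frac{f(S^{N_i}x)-f(x)}{N_i}=0.\qedhere
\]
\end{proof}

\begin{lem}\label{unique}
If $S$ preserves an ergodic probability measure $\nu$ equivalent to $\lambda$, then $\nu$ is its only acip.
\end{lem}

\begin{proof}
Let $\eta$ be an acip and $f$ continuous. By Birkhoff's theorem, the averages $\frac1N\sum_{n<N}f\circ S^n$ tend to $\int f\,d\nu$ almost everywhere for $\nu$, hence for $\eta$. Each has $\eta$-integral $\int f\,d\eta$, so bounded convergence gives $\int f\,d\eta=\int f\,d\nu$.
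\end{proof}

\section{Maps with Pisot slopes}

Fix a Pisot number $\beta$, possibly an integer. Call a map $[0,1]\to[0,1]$ {\it admissible} if $[0,1]$ splits into finitely many intervals, singletons allowed, on each of which the map has the form
\[
y\mapsto\pm\beta^my+b,\qquad m\in\{1,2,\dots\},\quad b\in\Q(\beta).
\]
These are the maps considered in \cite{AKK}. The map $T(x)=\{\beta x\}$ is admissible. It preserves an ergodic probability measure equivalent to $\lambda$ (R\'enyi~\cite{Ren}), which is the measure that defines $T$-genericity.

\begin{lem}\label{count}
Let $R$ and $S$ be admissible, and let $M$ be the largest exponent $m$ occurring in either. There is a finite set $\Phi$ of invertible affine maps of $\R$ such that
\begin{equation}\label{key}
\sum_{n<N}g(S^nx)\le\sum_{\varphi\in\Phi}\ \sum_{k<MN}g\bigl(\varphi(R^kx)\bigr)
\end{equation}
for all $x\in[0,1]$, $N\ge1$ and $g:\R\to[0,\infty)$.
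\end{lem}

\begin{proof}
For $u\in\Q(\beta)$, let $\|u\|$ be the maximum of $|\sigma(u)|$ over the embeddings $\sigma\ne\mathrm{id}$ of $\Q(\beta)$ in $\C$, or $0$ if there are none. The Pisot property says that $\|\beta\|<1$. Choose positive integers $q$ and $C$ such that, for every intercept $b$ of $R$ and $S$, the number $qb$ is an algebraic integer and $\|b\|\le(1-\|\beta\|)C$. Then every map $u\mapsto\pm\beta^mu+b$ occurring in $R$ or $S$ sends
\[
U=\{u\in\Q(\beta)\mid qu\text{ is an algebraic integer and }\|u\|\le C\}
\]
into itself. Since $0\in U$, induction gives
\[
S^nx=\pm\beta^{s_n}x+u_n,\qquad R^kx=\pm\beta^{r_k}x+v_k,\qquad u_n,v_k\in U,
\]
where the integer sequences $(s_n)$ and $(r_k)$ start at $0$ and increase by steps between $1$ and $M$.

Given $n$, take the last $k$ with $r_k\le s_n$, so that $s_n=r_k+j$ with $0\le j<M$. Eliminating $x$, we obtain a sign $\epsilon$ with
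\begin{equation}\label{match}
S^nx=\epsilon\beta^jR^kx+t,\qquad t=u_n-\epsilon\beta^jv_k.
\end{equation}
The first equation gives $|t|\le1+\beta^M$, because both orbits lie in $[0,1]$. The second gives $\|t\|\le2C$ and shows that $qt$ is an algebraic integer of $\Q(\beta)$. All conjugates of $qt$ are thus bounded, and so are the integer coefficients of its minimal polynomial. Hence $t$ lies in a finite set $F$ independent of $x$ and $n$.

Let $\Phi$ consist of the maps $y\mapsto\pm\beta^jy+t$ with $0\le j<M$ and $t\in F$. For $n<N$, equation \eqref{match} reads $S^nx=\varphi(R^kx)$ with $\varphi\in\Phi$ and $k\le s_n<MN$. The pair $(\varphi,k)$ determines $s_n=r_k+j$, and hence $n$. So the terms on the left of \eqref{key} occur at distinct places on the right.
\end{proof}

The main theorem now follows on dividing by $N$.

\begin{theorem}\label{main}
Any two admissible maps $R$ and $S$, each having a unique acip, are generic point equivalent. In particular, $T$ is generic point equivalent to every admissible map that preserves an ergodic probability measure satisfying \eqref{bounds}.
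\end{theorem}

\begin{proof}
Let $x$ be $R$-generic, let $\mu$ be the acip of $R$, and let $\eta$ be a limit measure of $x$ under $S$. Divide \eqref{key} by $N$ and pass to the limit along a sequence defining $\eta$. For every continuous $g\ge0$ we get
\[
\int g\,d\eta\le M\sum_{\varphi\in\Phi}\int g\circ\varphi\,d\mu,
\qquad\text{that is,}\qquad
\eta\le M\sum_{\varphi\in\Phi}\varphi_*\mu .
\]
An invertible affine image of $\mu$ is absolutely continuous, so $\eta$ is too. By Proposition~\ref{crit}, $x$ is $S$-generic. Exchanging $R$ and $S$ gives the converse. The last assertion follows by applying Lemma~\ref{unique} to both maps.
\end{proof}

\begin{rem}
The hypothesis cannot be weakened. Suppose that an admissible map $S$, with some invariant probability measure $\nu$, is generic point equivalent to $T$. The proof above with $R=T$ shows that $\nu$ is absolutely continuous. Moreover, $\lambda$-almost every point is $T$-generic, hence $S$-generic, and the proof of Lemma~\ref{unique} shows that every acip of $S$ equals $\nu$.
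\end{rem}

\section{Examples}

A theorem of Li and Yorke~\cite{LY} implies that a self-map of $[0,1]$ with just two linear branches, both of slope greater than one in modulus, has exactly one acip. By Theorem~\ref{main}, every admissible map with two branches is therefore generic point equivalent to $T$. Here are two instances not covered by \cite[Theorem 3.3]{AKK}.

\begin{exam}
Let $\beta<2$ be a Pisot number, such as the golden ratio. For real $a\in[1-1/\beta,\,1/\beta]$, put
\[
S_a(x)=\begin{cases}\beta x,& x\in[0,a),\\ \beta x-\beta+1,& x\in[a,1].\end{cases}
\]
Every orbit starting in $(0,1)$ is eventually trapped in $[\beta a-\beta+1,\,\beta a]$, an interval of length $\beta-1<1$, so \eqref{bounds} fails. Nevertheless, all the maps $S_a$ have the same generic points as $T$.

Up to a change of parameter, this is the case $\beta<2$ of the family in \cite[Example 4.4]{AKK}. For $\beta>2$, the authors note that each map of their family has a unique acip, and then verify \eqref{bounds} by computing the density in an appendix. With Theorem~\ref{main}, the uniqueness is enough.
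\end{exam}

\begin{exam}
For a Pisot number $\beta<2$, flipping the first branch of $T$ gives $S(x)=|\beta x-1|$. It is observed in \cite[Remark 3.6]{AKK} that \eqref{bounds} fails for this map when $\beta<\sqrt2$, for instance when $\beta^3=\beta+1$. Since $S$ is admissible and has two branches, it is still generic point equivalent to $T$.
\end{exam}

\end{document}
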